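\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\hm}{\mathrm{Hom}}
\newcommand{\aq}{/\!\!/}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}(2,\C)}
\newcommand{\SU}{\mathrm{SU}(2)}

\begin{document}

\title[Moduli of Coxeter group representations]{The topology of moduli spaces of Coxeter group representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finite index subgroup of a finitely generated Coxeter group, for instance a free group. We show that the $G$-character variety of $\Gamma$ strongly deformation retracts to the $K$-character space, for every complex reductive group $G$ with maximal compact subgroup $K$, if and only if $\Gamma$ does not virtually retract onto a closed hyperbolic surface group. We also show how to read this condition from the Coxeter diagram.
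\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex affine reductive group, not necessarily connected, and let $K$ be a maximal compact subgroup. For a finitely generated group $\Gamma$ write $\R_\Gamma(G)=\hm(\Gamma,G)$. The character variety $\X_\Gamma(G)=\R_\Gamma(G)\aq G$ contains the compact space $\X_\Gamma(K)=\R_\Gamma(K)/K$.

Extending work of Bratholdt and Cooper \cite{BC}, Florentino and Lawton \cite{FL1} proved that $\X_\Gamma(G)$ strongly deformation retracts onto $\X_\Gamma(K)$ when $\Gamma$ is free. They observed that this fails for closed surface groups, and asked which group theoretic conditions make it true. The retraction has since been obtained for abelian groups \cite{PS,FL2}, nilpotent groups \cite{Be} and many Baumslag--Solitar groups \cite{BS}. It is also known for free products of nilpotent groups, star-shaped right-angled Artin groups, and products of a free group with a finite group \cite{FL3}. For closed orientable surfaces of genus at least two it fails for every non-abelian connected $G$ \cite{BF,FGN}.

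The purpose of this paper is to answer their question for all Coxeter groups and their finite index subgroups. Let $(W,S)$ be a Coxeter system, with $S$ finite and labels $m_{st}\in\{2,3,\dots,\infty\}$. We use two graphs with vertex set $S$. In the Coxeter diagram $D$ we join $s$ and $t$ when $m_{st}\geq3$, including $m_{st}=\infty$. In the graph $L$ we join them when $m_{st}<\infty$. Consider the following conditions.

\begin{enumerate}
\item[(C1)] Every clique of $L$ that is connected in $D$ generates a finite or an affine Coxeter group.
\item[(C2)] Neither $L$ nor its complement has an induced cycle of length at least $5$.
\item[(C3)] If $a,u,c,v$ is an induced $4$-cycle of $L$, then there is no path in $D$ from $\{a,c\}$ to $\{u,v\}$ all of whose interior vertices are adjacent in $L$ to each of $a,u,c,v$.
\end{enumerate}
A single edge counts as a path, so (C3) forces the four sides of the cycle to have label $2$. By a \emph{surface group} we mean the fundamental group of a closed orientable surface of genus at least two.

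\begin{thm}\label{main}
Let $\Gamma$ be a finite index subgroup of a finitely generated Coxeter group $W$. The following are equivalent.
\begin{enumerate}
\item For every $G$, the space $\X_\Gamma(G)$ strongly deformation retracts onto $\X_\Gamma(K)$.
\item For every $G$, the space $\R_\Gamma(G)$ strongly deformation retracts onto $\R_\Gamma(K)$, equivariantly with respect to $K$.
\item No finite index subgroup of $\Gamma$ retracts onto a surface group.
\item $(W,S)$ satisfies {\rm(C1)}, {\rm(C2)} and {\rm(C3)}.
\end{enumerate}
When they fail, there is a group $G$ with identity component a power of $\SL$ for which the inclusion $\X_\Gamma(K)\subset\X_\Gamma(G)$ is not a homotopy equivalence.
\end{thm}

Thus, in this class, the counterexample found in \cite{FL1} accounts for all counterexamples. A free group of rank $r$ has index two in the free product of $r+1$ groups of order two. There $L$ has no edges, and we recover the theorem of \cite{FL1}. The class also contains all graph products of cyclic groups \cite{DJ,So}. As in \cite{FL1}, we allow $G$ to be disconnected, and we use this to prove that (1) implies (3).

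The proof in \cite{FL1} scales the polar decomposition of each generator, which destroys the relations of a Coxeter group. Instead we bend representations along splittings of $W$, so that larger and larger subsets of $S$ acquire a fixed point in $G/K$. The difficulty is that the available bendings form centralizers, which jump in families and need not be reductive. We deal with this by working one fiber at a time, with uniform bounds in place of continuity. The idea of deforming compact families while preserving centralizers goes back to Pettet and Souto \cite{PS}. For the converse we adapt the canonical completion of Haglund and Wise \cite{Ha,HW}. Surface subgroups of Coxeter groups were studied earlier by Gordon, Long and Reid \cite{GLR}.

Section 2 fixes notation and reduces (1) and (2) to a statement about homotopy groups. In Section 3 we extract splittings of $W$ from (C1)--(C3), and in Section 4 we construct the deformations used at each splitting. These are assembled in Section 5 to show that (4) implies (2). In Section 6 we prove that (1) implies (3) and that (3) implies (4). The last section contains consequences and open questions. One topological lemma is proved in the appendix.

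\section{Preliminaries}

\subsection{The symmetric space}
We realize $G\subset\mathrm{GL}(V)$ with $K=G\cap\mathrm{U}(V)$, so that there is a polar decomposition $G=K\exp\mathfrak p$. Let $X=G/K$, with base point $o$. This is a complete simply connected manifold of non-positive curvature, on which $G$ acts properly by isometries. We regard it as a semialgebraic set by means of $gK\mapsto gg^*$. Balls and fixed point sets are convex, and a relatively compact subgroup fixes the circumcenter of its orbit of $o$. The \emph{transvections} from $go$ to $ge^po$, for $p\in\mathfrak p$, are the elements $ge^{tp}g^{-1}$ with $0\leq t\leq1$.

We write $G_y$ for the stabilizer of a point $y$ in a $G$-space. A bar over a subgroup denotes Zariski closure. Call a reductive subgroup $H\subset G$ \emph{compatible} if it is the complexification of $H\cap K$. Every reductive subgroup is conjugate to a compatible one.

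\begin{lem}\label{polar}
Let $A\subset K$ be a subgroup. Its centralizer $Z_G(A)$ is compatible, and its fixed set in $X$ is $Z_G(A)o$. Two $K$-valued representations that are $G$-conjugate are $K$-conjugate.
\end{lem}

\begin{proof}
Suppose that $g=ke^p$ and $gAg^{-1}\subset K$. For $a\in A$ and $b=gag^{-1}$ we have $ka\exp(\mathrm{Ad}_{a^{-1}}p)=bke^p$. By uniqueness of the polar decomposition, $A$ fixes $p$. All three statements follow.
\end{proof}

For $H$ compatible and $y=gH\in G/H$, put $X_y=gHo$. This is a closed convex subset of $X$, and transvections between its points lie in $G_y$. The nearest point projection $\mathrm{pr}_y(x)\in X_y$ is continuous and $G$-equivariant in $(y,x)$. Moreover,
\begin{equation}\label{dense}
\overline{G_{(y,x)}}=G_y\qquad\text{for }x\in X_y.
\end{equation}

\subsection{Character spaces}
We use the following theorem of Neeman and Schwarz \cite{Ne,Sch}. The Kempf--Ness set $\mathcal{KN}\subset\R_\Gamma(G)$, consisting of the points of minimal norm in their orbits, maps onto $\X_\Gamma(G)$ and induces a homeomorphism $\mathcal{KN}/K\cong\X_\Gamma(G)$. For the Hilbert--Schmidt norm it contains $\R_\Gamma(K)$. In particular, representations with relatively compact image have closed orbits.

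\begin{prop}\label{reduction}
Let $\Gamma$ be finitely generated. If $\R_\Gamma(K)\subset\R_\Gamma(G)$ is a weak homotopy equivalence for every $G$, then statement {\rm(2)} of Theorem \ref{main} holds. Statement {\rm(2)} implies statement {\rm(1)}.
\end{prop}

\begin{proof}
The fixed sets of a closed subgroup $A\subset K$ in the two spaces are $\R_\Gamma(Z_K(A))$ and $\R_\Gamma(Z_G(A))$. These are real algebraic sets, and by Lemma \ref{polar} their inclusion is a homotopy equivalence. A closed invariant subset of a finite dimensional representation of $K$ whose fixed sets are all ANRs is a $K$-ANR \cite{Ja,La}. A map of $K$-ANRs that is a homotopy equivalence on all fixed sets is a $K$-homotopy equivalence \cite{JS}. A closed inclusion of $K$-ANRs is a $K$-cofibration, so we obtain an equivariant strong deformation retraction $\phi_t$.

As in \cite{FL1}, the composite
$$\X_\Gamma(G)\cong\mathcal{KN}/K\subset\R_\Gamma(G)/K\xrightarrow{\ \phi_t\ }\R_\Gamma(G)/K\longrightarrow\X_\Gamma(G)$$
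is then a strong deformation retraction onto $\X_\Gamma(K)$.
\end{proof}

Now let $\Gamma'\subset\Gamma$ have index $n$, and let $q:\Gamma\to Q$ be a finite quotient whose kernel lies in $\Gamma'$. Put $\widetilde G=G^{\Gamma/\Gamma'}\rtimes Q$ and $\widetilde K=K^{\Gamma/\Gamma'}\rtimes Q$. The homomorphisms that lift $q$ form an open and closed subset $\R^q\subset\R_\Gamma(\widetilde G)$.

\begin{lem}\label{induction}
We have $\R^q\cong\R_{\Gamma'}(G)\times G^{n-1}$. The image of $\R^q$ in $\X_\Gamma(\widetilde G)$ is open and closed, and it is the quotient of $\X_{\Gamma'}(G)$ by the center of $Q$. A central element acts through conjugation of $\Gamma'$ by a lift to $\Gamma$. These identifications restrict to the corresponding ones for $\widetilde K$ and $K$.
\end{lem}

\begin{proof}
A lift of $q$ is a function $c:\Gamma\times\Gamma/\Gamma'\to G$ satisfying $c(\gamma\gamma',\omega)=c(\gamma,\gamma'\omega)c(\gamma',\omega)$. Let $\omega_0$ be the trivial coset. Then $c$ is freely determined by the homomorphism $c(\cdot,\omega_0)|_{\Gamma'}$ and the values $c(t,\omega_0)$, where $t$ runs over representatives of the other cosets.

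The $n-1$ factors of $G^{\Gamma/\Gamma'}$ indexed by those cosets act simply transitively on the latter values. Hence $\R^q\aq G^{\Gamma/\Gamma'}=\X_{\Gamma'}(G)$. The stabilizer of $\R^q$ in $\widetilde G$ is the preimage of the center of $Q$. A central element replaces $\omega_0$ by another coset fixed by $\Gamma'$, which gives the stated action.
\end{proof}

\subsection{A compression lemma}
Let $\A'\subset\A$ be a pair of spaces. A \emph{relative disk} is a map $(\mathbb D^k,\partial\mathbb D^k)\to(\A,\A')$ with $k\geq0$. It is \emph{compressible} in a subset $\Q\subset\A$ if it is homotopic in $\Q$, relative to the boundary, to a map into $\A'$. It is equivalent to ask for a homotopy in $\Q$ that keeps the boundary in $\A'$. If all relative disks are compressible, then $\A'\subset\A$ is a weak homotopy equivalence.

The next lemma is a variant of Smale's Vietoris theorem \cite{Sm}. It requires no continuity in $b$. See the appendix for a proof.

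\begin{lem}\label{fiberwise}
Let $\A'$ be a closed semialgebraic subset of a semialgebraic set $\A$, and let $p:\A\to\mathbb R^d$ be continuous and semialgebraic. Let $\Q_0\subset\Q_1\subset\cdots$ be compact semialgebraic subsets of $\A$. Suppose that, for all $j$ and $b$, every relative disk in $\Q_j\cap p^{-1}(b)$ is compressible in $\Q_{j+1}\cap p^{-1}(b)$. Then every relative disk in $\Q_0$ is compressible in $\A$.
\end{lem}

\section{Splitting the Coxeter Group}

For $T\subset S$ let $W_T$ be the subgroup generated by $T$, and abbreviate $\rho|_{W_T}$ to $\rho|_T$. We call $T$ \emph{irreducible} if it is connected in $D$, and \emph{spherical} if $W_T$ is finite. We call it \emph{affine} if it is an irreducible clique of $L$ and $W_T$ is an affine Coxeter group. Proper subsets of an affine set are spherical.

A graph $M\supset L$ with vertex set $S$ is \emph{admissible} if (C2) and (C3) hold with $M$ in place of $L$, the diagram $D$ being unchanged. Vertices that are not adjacent in $M$ do not commute.

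Graphs satisfying (C2) are called weakly chordal. Hayward, Ho\`ang and Maffray \cite{HHM} proved that such a graph is either complete or has a \emph{two-pair}. This is a pair of non-adjacent vertices $u,v$ such that every induced path between them has length two. Equivalently, their set of common neighbors separates $u$ from $v$.

We will twice use the following observation.
\begin{equation}\label{antihole}
\parbox{0.8\textwidth}{In the complement of a cycle of length $n\geq6$, every edge lies in an induced $4$-cycle.}
\end{equation}
Indeed, number the cycle $s_1,\dots,s_n$ so that the edge is $s_1s_j$ with $3\leq j\leq n/2+1$. Use $\{s_n,s_1,s_3,s_4\}$ if $j=3$, and $\{s_1,s_2,s_j,s_{j+1}\}$ otherwise.

\begin{lem}\label{twopair}
Let $u,v$ be a two-pair of an admissible graph $M$, with set of common neighbors $N$.
\begin{enumerate}
\item[$(i)$] We can write $N=J_0\sqcup J'$, where $J_0$ is a clique of $M$ and $J'$ commutes with $J_0\cup\{u,v\}$.
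\item[$(ii)$] The graph $M'$ obtained by adding the edge $uv$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J'$ be the union of those components of $D|_N$ that contain two vertices not adjacent in $M$, and let $J_0=N\setminus J'$. Then $J_0$ is a clique and commutes with $J'$.

Suppose that $J'$ does not commute with $\{u,v\}$. Take a shortest path $a=x_0,\dots,x_k$ in $D|_N$ such that $a$ has a non-neighbor $c\in N$ and $x_k$ does not commute with $\{u,v\}$. By minimality, each of $x_1,\dots,x_k$ is adjacent in $M$ to all other vertices of $N$. Extending the path to $u$ or $v$ contradicts (C3) for the cycle $a,u,c,v$. This proves $(i)$.

No induced cycle of $M'$ of length at least $4$ uses the edge $uv$, since $u,v$ is a two-pair. Together with \eqref{antihole} this gives (C2) for $M'$, a fact due to Spinrad and Sritharan \cite{SS}.

Suppose that a $4$-cycle and a simple path violate (C3) in $M'$. The cycle is induced in $M$, so the new edge must join an interior vertex of the path to the cycle. By symmetry we may assume that the diagonals of the cycle are $\{u,c\}$ and $\{a',c'\}$, and that $v$ is an interior vertex of the path. Then $a',c'\in N$, and hence $a',c'\in J'$.

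For any other interior vertex $x$, the path $u,x,c,v$ in $M$ must meet $N$. As $c\notin N$, we get $x\in N$. So the part of the path that follows $v$ and leads to $\{a',c'\}$ lies in $N$, and therefore in $J'$. Its first vertex does not commute with $v$, contradicting $(i)$.
\end{proof}

For an affine set $J$, let $J^\perp$ be the set of generators outside $J$ that commute with all of $J$.

\begin{lem}\label{affinesplit}
Assume {\rm(C1)--(C3)}. Let $J$ be affine, and let $P$ be a component of $L\setminus(J\cup J^\perp)$. Then the set of elements of $J$ with a neighbor in $P$ is spherical.
\end{lem}

\begin{proof}
Otherwise this set is all of $J$. Choose a minimal connected $P'\subset P$ in which every element of $J$ has a neighbor. By (C1), a generator adjacent to all of $J$ lies in $J^\perp$, so $|P'|\geq2$.

If $x$ is not a cut vertex of $P'$, minimality gives $a_x\in J$ whose only neighbor in $P'$ is $x$. For two such vertices $x,y$, an induced path from $x$ to $y$ in $P'$ forms an induced cycle together with $a_x$ and $a_y$. By (C2), $x$ and $y$ are adjacent. Two vertices realizing the diameter of $P'$ are not cut vertices, so $P'$ is a clique.

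Three vertices $x,y,z$ of $P'$, together with $a_x,a_y,a_z$, would induce the complement of a $6$-cycle. Hence $P'=\{x,y\}$. Take a shortest path in $D|_J$ from a vertex $a$ not adjacent to $y$ to a vertex $b$ not adjacent to $x$. Its interior vertices are adjacent in $L$ to $x,y,a$ and $b$. This contradicts (C3) for the cycle $x,a,b,y$.
\end{proof}

\section{Equivariant Deformations}

A homotopy $y_t(e)$ with values in a manifold is \emph{regular} if $[0,1]$ is a finite union of closed intervals on each of which $\partial_ty_t(e)$ exists and is continuous in $(e,t)$.

\begin{lem}\label{lifting}
Let $Z\subset G$ be reductive, and let $y_t(e)$ be a regular homotopy in $G/Z$. There are continuous $g_t(e)\in G$ with $g_0=1$ and $g_t(e)y_0(e)=y_t(e)$. They depend only on the path $t\mapsto y_t(e)$, and commute with every element of $G$ that fixes this path pointwise.
\end{lem}

\begin{proof}
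A $Z$-invariant complement to the Lie algebra of $Z$ gives an equivariant choice of complements $\mathfrak m_y$ to the isotropy algebras $\mathfrak g_y$. Let $\zeta_t\in\mathfrak m_{y_t}$ be determined by $\zeta_t\cdot y_t=\dot y_t$, and solve $\dot g_t=\zeta_tg_t$ with $g_0=1$. An element fixing the path fixes every $\zeta_t$.
\end{proof}

\subsection{Affine Coxeter groups}

\begin{prop}\label{affine}
Let $J$ be affine. There is a regular $G$-equivariant homotopy $y\mapsto y_t$ of $\R_{W_J}(G)$, starting at the identity, with the following properties.
\begin{enumerate}
\item[$(i)$] If $y(W_J)$ fixes $x\in X$, then so does $y_t(W_J)$.
\item[$(ii)$] As $y$ ranges over a compact set, the groups $y_1(W_J)$ remain in a compact subset of $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $W_J=\Lambda\rtimes W_0$, with $\Lambda$ free abelian and $W_0$ finite. Let $\Omega_\epsilon$ be the open $\epsilon$-ball for a $W_0$-invariant norm on $\hm(\Lambda,\C)$. We only use $\epsilon$ for which $\exp$ is injective on $\Omega_{2\epsilon}$.

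A representation $y$ decomposes $V$ into generalized eigenspaces $V^\psi$, indexed by characters $\psi\in\hm(\Lambda,\C^*)$. On $V^\psi$ we have $y(\lambda)=\psi(\lambda)e^{n(\lambda)}$, with $n$ additive and nilpotent.

For each finite $W_0$-invariant set $\Xi$ of characters, choose $\epsilon$ so small that the sets $\chi\exp\Omega_\epsilon$, $\chi\in\Xi$, are disjoint. Let $U_\Xi$ be the open set of those $y$ whose eigenvalues all have the form $\psi=\chi e^\omega$ with $\chi\in\Xi$ and $\omega\in\Omega_\epsilon$. For such $y$ define
$$\nu^\Xi_y(\lambda)=\log|\chi(\lambda)|+\omega(\lambda)+n(\lambda)\qquad\text{on }V^\psi.$$
This operator comes from the commuting family $y(\Lambda)$ by holomorphic functional calculus, so it is continuous and equivariant in $y$. The same is true of the projection $\Pi_\chi(y)$ onto the sum of the $V^\psi$ with $\psi\in\chi\exp\Omega_\epsilon$.

We claim that $\nu^\Xi_y(\lambda)\in\mathfrak g$ if $\epsilon$ is small enough. The term $n(\lambda)$ is the logarithm of the unipotent part of $y(\lambda)$, so it lies in $\mathfrak g$. Since $G$ is reductive, it is the stabilizer of a vector $\mathbf v$ in a finite sum of tensor products of $V$ and $V^*$. The semisimple parts of $y(\Lambda)$ fix $\mathbf v$. So $\mathbf v$ only has components in products of eigenspaces with $\prod\psi_i^{\pm1}=1$, and the number of factors is bounded. For $\epsilon$ small in terms of $\Xi$ and this bound, such a relation forces $\prod\chi_i^{\pm1}=1$ and $\sum\pm\omega_i=0$. Thus the remaining terms of $\nu^\Xi_y(\lambda)$ annihilate $\mathbf v$, which proves the claim.

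Choose a locally finite partition of unity $\varphi_i$, subordinate to sets $U_{\Xi_i}$ and depending only on the multiset of eigenvalues. Put $\nu_y=\sum\varphi_i(y)\nu_y^{\Xi_i}$. This is additive in $\lambda$, and its values commute with each other and with $y(\Lambda)$. Also $y(w)\nu_y(\lambda)y(w)^{-1}=\nu_y(w\lambda w^{-1})$ for $w\in W_0$. Therefore
$$y_t(\lambda w)=e^{-t\nu_y(\lambda)}y(\lambda w)$$
is a representation. If $y$ is $K$-valued then $\nu_y$ is skew-Hermitian, and $(i)$ follows by equivariance.

For $(ii)$, fix $y$ and write an eigenvalue as $\psi=\chi_ie^{\omega_i}$ for each $i$ with $\varphi_i(y)\neq0$. Say that $i=1$ occurs. Then $y_1(\lambda)$ acts on $V^\psi$ by the scalar
$$\chi_1(\lambda)\exp\sum_i\varphi_i(y)\big(\omega_1(\lambda)-\omega_i(\lambda)-\log|\chi_i(\lambda)|\big),$$
which has modulus one. This scalar depends on $\psi$ only through the $\chi_i$, since $\omega_1-\omega_i$ is the unique logarithm of $\chi_i/\chi_1$ in the relevant ball. So $y_1(\lambda)$ is a combination of the products $\prod_i\Pi_{\chi_i}(y)$ with coefficients of modulus one. These products are locally bounded in $y$, and $(ii)$ follows.
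\end{proof}

\subsection{Adapting stabilizers to a point}
The stabilizer of a point in a $G$-variety need not be reductive. The next proposition deforms the point until its original stabilizer lies in the complexification of a compact one.

Let $Y$ be a smooth affine $G$-variety. Let $\pi:Y\to\mathbb R^d$ be given by the real and imaginary parts of generators of $\C[Y]^G$.

\begin{prop}\label{adapt}
Let $C\subset\mathbb R^d$ be compact and let $\epsilon>0$. There are an open set $O\supset C$ and a $G$-equivariant homotopy $\eta_t(y,x)=(h_t(y),\xi_t(y,x))$ of $Y\times X$, starting at the identity, such that $h_t$ is regular, $|\pi h_t(y)-\pi(y)|\leq\epsilon$, and
\begin{equation}\label{good}
G_y\subset\overline{G_{\eta_1(y,x)}}\qquad\text{whenever }\pi(y)\in O.
\end{equation}
\end{prop}

\begin{proof}
The set $\pi(Y)$ is closed, so we may assume $C\subset\pi(Y)$. We use Luna's slice theorem in its analytic form \cite{Lu,Sn}. Each point of $\pi(Y)$ has arbitrarily small neighborhoods $U$ in $\pi(Y)$ with $\pi^{-1}(U)\cong G\times_HN$. Here $G/H$ is a closed orbit, $H$ is compatible, and $N$ is an invariant star-shaped neighborhood of $0$ in a representation of $H$. Scaling $N$ gives a smooth equivariant deformation $c_t$ of $\pi^{-1}(U)$, from the identity to a retraction onto $G/H$.

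Suppose that $C$ lies in a finite union of translates of $j$-dimensional coordinate subspaces. We induct on $j$. The case $j=-1$, where $C$ is empty, is trivial, and $j=d$ is the general case.

Cover $C$ by sets $U$ as above of diameter at most $\epsilon/2$. Choose $\delta\leq\epsilon/2$ so that every ball of radius $2\delta$ in $\pi(Y)$ centered in $C$ lies in one of them. Cut $\mathbb R^d$ into cubes of diameter less than $\delta$, by translates of coordinate hyperplanes that contain none of the given subspaces. The inductive hypothesis applies to the part of $C$ on these hyperplanes. Let $\eta'=(h',\xi')$ and $O'$ be the result, with $\delta$ in place of $\epsilon$.

For each open cube $I$ meeting $C$, one of our sets $U$ contains $\pi h_1'(y)$ for all $y\in\pi^{-1}(I)$. Let $c_t$ be its deformation. Choose a continuous $\varphi:\mathbb R^d\to[0,2]$, compactly supported in $I$ and equal to $2$ near the compact set $(C\cap I)\setminus O'$. For $\pi(y)\in I$ write $\varphi=\varphi(\pi(y))$, and follow $\eta'$ by two moves.
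\begin{itemize}
\item Apply $c_{t\min(\varphi,1)}$ to $h'_1(y)$, and call the end point $y''$.
\item If $\varphi\geq1$, so that $y''\in G/H$, move $\xi_1'(y,x)$ along the geodesic to its projection on $X_{y''}$, by the fraction $t(\varphi-1)$ of the distance.
\end{itemize}
For all other $y$ do nothing. The resulting homotopy $\eta$ is continuous and equivariant. Its first component is regular and moves $\pi(y)$ by at most $\epsilon$.

For a fixed value of $\pi(y)$ the two moves are equivariant functions of $\eta'_1(y,x)$, so they can only enlarge its stabilizer. Hence \eqref{good} still holds over $O'$. Where $\varphi=2$ it follows from $G_y\subset G_{y''}$ and \eqref{dense}. These regions together contain a neighborhood of $C$.
\end{proof}

\subsection{Bending}
Let $Z_1,Z_2\subset Z_0$ be compatible subgroups of $G$, and consider
\begin{equation}\label{model}
Y=G/Z_1\times_{G/Z_0}G/Z_2 .
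\end{equation}
This is a smooth affine $G$-variety. For $y=(y_1,y_2)\in Y$, let $y_0$ be the common image in $G/Z_0$. Put
$$F=\{(y,x)\in Y\times X\ |\ x\in X_{y_1}\cap X_{y_2}\}.$$

\begin{lem}\label{bend}
There is a $G$-equivariant strong deformation retraction $\theta_t$ of $Y\times X$ onto $F$ whose $Y$-component is regular.
\end{lem}

\begin{proof}
Let $x_1=\mathrm{pr}_{y_1}(x)$ and $x_2=\mathrm{pr}_{y_2}(x_1)$. Both points lie in $X_{y_0}$, so the transvections $\tau_t$ from $x_2$ to $x_1$ fix $y_0$. Deform $y$ through $(y_1,\tau_ty_2)$, and move $x$ along the geodesic to $x_1$.
\end{proof}

\section{Strong Deformation Retraction of Character Varieties}

In this section we assume (C1)--(C3) and fix $G$.

\subsection{Marked representations}
For a family $\Delta$ of subsets of $S$, define the semialgebraic set
$$\M(\Delta)=\{(\rho,(x_T)_{T\in\Delta})\in\R_W(G)\times X^\Delta\ |\ \rho(W_T)\text{ fixes }x_T\text{ for all }T\}.$$
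Thus $\M(\emptyset)=\R_W(G)$. For $T\notin\Delta$ consider the pair
$$\A=\M(\Delta)\times X\ \supset\ \A'=\M(\Delta\cup\{T\}).$$
We say that $T$ \emph{can be added} to $\Delta$ if every relative disk of this pair is compressible. In that case the forgetful map $\M(\Delta\cup\{T\})\to\M(\Delta)$ is a weak homotopy equivalence. We will add all subsets of $S$, one at a time.

\begin{lem}\label{marking}
A relative disk is compressible if the groups $\rho(W_T)$ occurring in it lie in a common compact subset of $G$. In particular, $T$ can be added if it is a union of pairwise commuting subsets, each of which is spherical or contained in a member of $\Delta$.
\end{lem}

\begin{proof}
All these groups have fixed points in one ball. Choose a compact semialgebraic $E_0\subset X$ containing this ball and the $X$-component of the disk. Choose compact semialgebraic sets $E_j$ so that some ball lies between $E_j$ and $E_{j+1}$.

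Take a compact semialgebraic subset of $\M(\Delta)$ containing the projection of the disk. Let $C$ consist of those of its points for which $\rho(W_T)$ has a fixed point in $E_0$. Apply Lemma \ref{fiberwise} to the sets $\Q_j=C\times E_j$ and the projection to $\M(\Delta)$. In a fiber, we contract along geodesics to a fixed point in $E_0$. This stays in $E_{j+1}$ and preserves the fixed set of $\rho(W_T)$.

For the last statement, a product of commuting subgroups lying in given compact sets lies in the product of those sets.
\end{proof}

Now suppose that we have a partition $S=J\sqcup J'\sqcup P_1\sqcup\dots\sqcup P_m$, in which $J'$ commutes with $J$, and subsets $J_i\subset J$. Put $S_i=P_i\cup J_i\cup J'$. Assume that each clique of $L$ lies in $J\cup J'$ or in some $S_i$, and that each member of $\Delta$ lies in some $S_i$.

\begin{lem}\label{extension}
Consider a continuous family of points $(\rho,(x_T))$ of $\M(\Delta)$. Let $y_t$ be a regular homotopy of $\rho|_J$ that is centralized by $\rho(J')$. Suppose that each $y_t|_{J_i}$ stays in one conjugacy class $G/Z_i$, with $Z_i$ reductive. Then $y_t$ extends to a homotopy in $\M(\Delta)$ that leaves $\rho|_{J'}$ unchanged.
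\end{lem}

\begin{proof}
Let $g^i_t$ be the lift of $y_t|_{J_i}$ from Lemma \ref{lifting}. It commutes with $\rho(J')$. Define $\rho_t$ to be $y_t$ on $J$, to be $\rho$ on $J'$, and to be the conjugate of $\rho$ by $g^i_t$ on $P_i$. Then $\rho_t$ is the conjugate of $\rho$ by $g^i_t$ on all of $S_i$. Every Coxeter relation is supported on a clique of $L$, so $\rho_t$ is a representation. For each $T\in\Delta$, choose $i$ with $T\subset S_i$ and move $x_T$ by $g_t^i$.
\end{proof}

\subsection{Adding the cliques of $L$}

\begin{prop}\label{addaffine}
If $\Delta$ consists of affine sets, then any other affine set $J$ can be added.
\end{prop}

\begin{proof}
Put $J'=J^\perp$. Let the $P_i$ be the components of $L\setminus(J\cup J')$, together with one empty set. Let $J_i$ be the set of elements of $J$ with a neighbor in $P_i$. A clique meeting $P_i$ lies in $S_i$. An affine set other than $J$ that lies in $J\cup J'$ is irreducible, and so lies in $J'$. Thus the assumptions preceding Lemma \ref{extension} hold.

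Given a relative disk, deform $\rho|_J$ by Proposition \ref{affine}. By equivariance the homotopy is centralized by $\rho(J')$. Each $W_{J_i}$ is finite by Lemma \ref{affinesplit}, and conjugacy classes of representations of a finite group are open and closed. So Lemma \ref{extension} applies. We keep the last coordinate $x\in X$ constant. By Proposition \ref{affine}$(i)$ the boundary stays in $\A'$. By $(ii)$ and Lemma \ref{marking}, the resulting disk is compressible.
\end{proof}

Once all affine sets have been added, (C1) and Lemma \ref{marking} let us add all remaining cliques of $L$.

\subsection{Adding an edge}
Let $M$ be an admissible graph that is not complete, and let $\Delta$ be its family of cliques. Take $u,v,N,J_0,J'$ and $M'$ as in Lemma \ref{twopair}, and put
$$J_1=J_0\cup\{u\},\qquad J_2=J_0\cup\{v\},\qquad J=J_0\cup\{u,v\}.$$
Then $J_1,J_2\in\Delta$. Since $m_{uv}=\infty$, the group $W_J$ is the amalgam of $W_{J_1}$ and $W_{J_2}$ over $W_{J_0}$.

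Let $P_1\cup\{u\}$ be the component of $u$ in $M\setminus N$, where $u\notin P_1$. Let $P_2=S\setminus(J\cup J'\cup P_1)$. Every clique of $M$ lies in $S_1$ or in $S_2$, so Lemma \ref{extension} is available.

\begin{prop}\label{addedge}
The set $J$ can be added to $\Delta$.
\end{prop}

\begin{proof}
Let $p:\A\to\mathbb R^d$ record generating invariants of $\rho|_{J_1}$ and of $\rho|_{J_2}$. These two representations fix points of $X$, so their orbits are closed. Hence their conjugacy classes are constant on each fiber $\A_b=p^{-1}(b)$.

\emph{Step 1: finitely many models.} Suppose that $\A_b$ is not empty. By Lemma \ref{polar}, the two classes have $K$-valued representatives $\sigma_1,\sigma_2$ with a common restriction $\sigma_0$ to $J_0$. Let $Z_i$ be the centralizer of $\sigma_i$ in $G$, and put $K_i=Z_i\cap K$.

The representations of $W_J$ whose restrictions lie in the given classes form the variety $Y$ of \eqref{model}. By Lemma \ref{polar}, $X_{y_i}$ is the fixed set of $y(W_{J_i})$. We have a map $\A_b\to Y\times X$, given by $(y,x)$ with $y=\rho|_J$. The preimage of $F$ is $\A'\cap\A_b$.

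A compact Lie group acting smoothly on a compact manifold has finitely many orbit types. So, after conjugating, $K_0$ belongs to a finite list. Next, $K_1$ is the stabilizer of $\sigma_1(u)$ for the conjugation action of $K_0$ on $K$, and similarly for $K_2$. We may conjugate $\sigma_1$ and $\sigma_2$ separately by elements of $K_0$. We can therefore arrange that $(Z_0,Z_1,Z_2)$ belongs to a finite list independent of $b$.

\emph{Step 2: compression in a fiber.} Let $\Q\subset\A$ be compact. On $\Q$ the points $x_{J_1}$ and $x_{J_2}$ are bounded. By Lemma \ref{polar}, each $\rho|_{J_i}$ is conjugate to $\sigma_i$ by an element of a compact subset of $G$ that depends only on $\Q$. So for each model there is a compact $E\subset Y\times X$ containing the image of $\Q\cap\A_b$, for all $b$ with that model. Fix a homotopy $\eta_t$ as in Proposition \ref{adapt}, such that \eqref{good} holds on $E$.

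At every point of $\A_b$ we have $\rho(J')\subset G_y$. Let $\mathcal D\subset\A_b$ be the set where
$$\rho(J')\subset\overline{G_{(y,x)}}.$$
By Lemma \ref{polar}, $\A'\cap\A_b\subset\mathcal D$.

Let $f$ be a relative disk in $\Q\cap\A_b$. Since $G_y$ fixes $h_t(y)$, Lemma \ref{extension} extends $\eta_t$ to a homotopy of $f$ in $\A_b$. It ends in $\mathcal D$ by \eqref{good}. It keeps the boundary in $\mathcal D$, because $\eta_t$ is equivariant and $\rho(J')$ does not change. Hence $f$ is homotopic, relative to its boundary, to a disk $f'$ in $\mathcal D$, and this homotopy has the same image as the previous one.

The $Y$-component of the path $\theta_t(y,x)$ of Lemma \ref{bend} is fixed by $G_{(y,x)}$, and hence by $\overline{G_{(y,x)}}$. At points of $\mathcal D$ it is therefore centralized by $\rho(J')$. So Lemma \ref{extension} extends $\theta_t$ to a homotopy of $f'$. This homotopy ends in $\A'$ and is stationary on the boundary.

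\emph{Step 3: uniformity.} In both homotopies, every generator is conjugated by one of the lifts $g^i_t$, and every $x_T$ is moved by one of them. These lifts, and the path of $x$, are values of continuous functions on $E\times[0,1]$ or on $\eta(E\times[0,1])\times[0,1]$. The functions depend only on $\Q$ and the model, and there are finitely many models.

Thus there is a compact $\Q'\subset\A$, independent of $b$ and $f$, such that $f$ is compressible in $\Q'\cap\A_b$. We may enlarge $\Q'$ so that it is semialgebraic and contains $\Q$. Iterating produces the sets $\Q_j$ required by Lemma \ref{fiberwise}, starting from any compact semialgebraic $\Q_0$.
\end{proof}

Every other new clique of $M'$ is the union of a subset of $J$ and a clique of $M$ contained in $J'$. These two parts commute, so it can then be added by Lemma \ref{marking}.

\subsection{Conclusion}

\begin{thm}\label{positive}
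If {\rm(C1)--(C3)} hold, then statements {\rm(1)} and {\rm(2)} of Theorem \ref{main} hold for every finite index subgroup $\Gamma\subset W$.
\end{thm}

\begin{proof}
Start with $M=L$ and add edges by Lemma \ref{twopair}, until $M$ is complete. We find that the forgetful map $\M(2^S)\to\R_W(G)$ is a weak homotopy equivalence.

The space $\M(2^S)$ deformation retracts onto its subspace where all $x_T=o$, which is $\R_W(K)$. To see this, slide every $x_T$ along the geodesic to $x_S$, and then apply the transvections from $x_S$ to $o$ to all the data. So $\R_W(K)\subset\R_W(G)$ is a weak homotopy equivalence for every $G$.

Apply this to the group $\widetilde G$ of Lemma \ref{induction}, for the subgroup $\Gamma\subset W$. It shows that $\R_\Gamma(K)\times K^{n-1}\subset\R_\Gamma(G)\times G^{n-1}$ is a weak homotopy equivalence. Hence so is $\R_\Gamma(K)\subset\R_\Gamma(G)$, and Proposition \ref{reduction} finishes the proof.
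\end{proof}

\section{Surface Groups as Obstructions}

\subsection{Virtual retracts and character varieties}
For a surface group $\Pi$, the space $\X_\Pi(\SU)$ is not a strong deformation retract of $\X_\Pi(\SL)$ \cite{BF,FGN}. As these form a closed semialgebraic pair, the inclusion is not a homotopy equivalence.

\begin{prop}\label{obstruction}
Let $\Gamma$ be a finitely generated group with a finite index subgroup $\Gamma'$ that retracts onto a surface group. Then $\X_\Gamma(K)\subset\X_\Gamma(G)$ is not a homotopy equivalence for some $G$ whose identity component is a power of $\SL$.
\end{prop}

\begin{proof}
The inclusion $\X_{\Gamma'}(\SU)\subset\X_{\Gamma'}(\SL)$ has the inclusion for the surface group as a retract. So it is not a homotopy equivalence. By Lemma \ref{induction}, it suffices to choose $Q$ so that its center acts trivially on $\X_{\Gamma'}(\SL)$.

Let $z$ normalize $\Gamma'$ and act non-trivially. Then $\mathrm{tr}\,\rho(z\gamma z^{-1})\neq\mathrm{tr}\,\rho(\gamma)$ for some representation $\rho$ and some $\gamma\in\Gamma'$. Consider the ring generated by the matrix entries of $\rho$ and the inverse of the difference of these traces. It is finitely generated, so its quotient by a maximal ideal is a finite field. We obtain a finite quotient of $\Gamma'$ in which $z\gamma z^{-1}$ and $\gamma$ are not conjugate.

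Do this for a representative $z$ of each of the finitely many cosets of $\Gamma'$ in its normalizer that act non-trivially. Choose $Q$ so that the kernel of $\Gamma\to Q$ lies in the kernels of all these finite quotients. Then no element of such a coset $z\Gamma'$ is central in $Q$.
\end{proof}

\subsection{Constructing retractions}
Let $\Phi$ be the root system of $W$, with simple roots $\alpha_s$ and bilinear form $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$; see \cite{Hu}. A root $\alpha$ defines the half-space $\mathfrak h_\alpha=\{w\in W\ |\ w^{-1}\alpha>0\}$ and the \emph{wall} $\pm\alpha$. The only wall separating $w$ from $ws$ is $\pm w\alpha_s$. Two walls \emph{cross} if the four intersections of their half-spaces are non-empty. Distinct walls that do not cross satisfy $|B(\alpha,\beta)|\geq1$.

For $\Psi=-\Psi\subset\Phi$, let $\Z(\Psi)$ be the set of subsets $z\subset\Psi$ such that
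\begin{itemize}
\item $z$ contains exactly one root of each wall of $\Psi$;
\item all but finitely many roots in $z$ are positive;
\item $\mathfrak h_\alpha\cap\mathfrak h_\beta\neq\emptyset$ for all $\alpha,\beta\in z$.
\end{itemize}
Each $w\in W$ gives an element $z(w)=\{\alpha\in\Psi\ |\ w\in\mathfrak h_\alpha\}$. A wall is \emph{adjacent} to $z$ if reversing its root gives another element of $\Z(\Psi)$. Two crossing walls adjacent to $z$ can be reversed simultaneously.

The set $\Z(\Phi)$ is the vertex set of the cube complex of Niblo and Reeves. They proved that this complex is locally finite and that $W$ acts properly on it \cite{NR}.

The following is a form of canonical completion \cite{Ha,HW}.

\begin{prop}\label{completion}
Let $\Pi\subset W$ be a subgroup preserving $\Psi$. Suppose that:
\begin{enumerate}
\item[$(i)$] $\Pi$ acts freely on $\Z(\Psi)$ with finitely many orbits, and each element of $\Z(\Psi)$ has finitely many adjacent walls;
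\item[$(ii)$] each member of some finite generating set of $\Pi$ is joined to $1$ by a path in the Cayley graph, all of whose walls lie either in $\Psi$ or outside the linear span of $\Psi$.
\end{enumerate}
Then a finite index subgroup of $W$ retracts onto $\Pi$.
\end{prop}

\begin{proof}
For each of the finitely many roots $\gamma\notin\Psi$ occurring in $(ii)$, choose a linear form that vanishes on $\Psi$ and takes the value $1$ on $\gamma$. Let $R\subset\mathbb R$ be the ring generated by the coefficients of these forms and of $B$. All roots have coordinates in $R$. Let $\mathcal C\subset(-1,1)$ be the finite set of values of $B$ on pairs of roots of distinct walls of a finite subgroup $W_{\{s,t\}}$.

Given a maximal ideal of $R$, the \emph{color} of a wall is its reduction modulo that ideal, taken up to sign. There are finitely many colors. By $(i)$, there are finitely many $\Pi$-orbits of pairs of distinct walls adjacent to a common element of $\Z(\Psi)$. Any finite set of non-zero elements of $R$ is avoided by some maximal ideal. So we can choose the ideal such that, for every such pair $\pm\alpha,\pm\beta$:
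\begin{enumerate}
\item[(a)] the two walls have different colors;
\item[(b)] if they do not cross, then $\pm B(\alpha,\beta)$ is not congruent to an element of $\mathcal C$.
\end{enumerate}
The linear forms show that none of the roots $\gamma$ above has the color of a wall of $\Psi$.

For a color $\kappa$, let $\iota_\kappa(z)$ be obtained by reversing the wall of color $\kappa$ adjacent to $z$, if there is one. Otherwise put $\iota_\kappa(z)=z$. By (a), this is a well defined involution of $\Z(\Psi)$.

Let $\kappa\neq\kappa'$ be the colors of two walls of a conjugate of a finite $W_{\{s,t\}}$. We claim that $\iota_\kappa$ and $\iota_{\kappa'}$ commute. Consider an orbit of the group they generate. If walls of both colors are adjacent to one of its elements, then these walls cross by (b). The orbit then consists of the four ways to orient them, and the involutions commute on it. Otherwise the orbit has at most two elements, and the claim is clear.

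Let $\widehat W$ be the finite reduction of $W$ modulo the ideal. Define
$$(g,z)\cdot s=(gs,\iota_\kappa(z))\qquad\text{on }\widehat W\times\Z(\Psi),$$
where $\kappa$ is the color $\pm g\alpha_s$. The word $s^2$ crosses one wall twice, and $(st)^{m_{st}}$ crosses each wall of a finite dihedral group twice. By the claim, we have defined a right action of $W$. It commutes with the diagonal left action of $\Pi$, which is free and has finitely many orbits.

Let $e=(1,z(1))$. Along a path from $(ii)$, the element $w$ carries $e$ to $(w,z(w))$. Indeed, a wall of $\Psi$ gets reversed when it is crossed, and the other walls of the path do nothing. Hence $e\cdot g=g\cdot e$ for the generators $g$ of $\Pi$, and therefore for all $g\in\Pi$.

The stabilizer in $W$ of the orbit $\Pi e$ has finite index and contains $\Pi$. On it, the formula $e\cdot w=r(w)\cdot e$ defines a homomorphism $r$ to $\Pi$ that is the identity on $\Pi$.
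\end{proof}

We verify hypothesis $(i)$ by an argument of Sageev \cite{Sa}. Let $W'\subset W$ be a reflection subgroup, with roots $\Phi'\subset\Phi$. Suppose that $W'$, with its canonical Coxeter generators, is the reflection group of a finite sided polyhedron in $\Hy^n$. Let $c_0$ be an interior point of that polyhedron.

\begin{lem}\label{cocompact}
Let $\Pi\subset W'$ be torsion-free and act cocompactly on a closed convex set $C\subset\Hy^n$ having $c_0$ in its interior. Let $\Psi\subset\Phi'$ consist of the roots whose hyperplanes meet the interior of $C$. Then hypothesis $(i)$ of Proposition \ref{completion} holds.
\end{lem}

\begin{proof}
Every element of $W$ lies on the same side of all walls of $\Phi'$ as some element of $W'$. So for $\alpha,\beta\in\Phi'$, the sets $\mathfrak h_\alpha$ and $\mathfrak h_\beta$ meet exactly when the corresponding open half-spaces of $\Hy^n$ meet. Orient the walls of $\Phi'\setminus\Psi$ towards $C$. This embeds $\Z(\Psi)$ in the Niblo--Reeves complex of $W'$, preserving adjacency. Freeness and local finiteness follow.

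Let $z\in\Z(\Psi)$. Its closed half-spaces in $\Hy^n$, together with $C$, are convex sets that meet pairwise. All but finitely many of them contain $c_0$. Let $A$ be one that is farthest from $c_0$, and let $c\in A$ be the point nearest to $c_0$.

We claim that $c$ is within distance $4$ of any other member $A'$. Take $q\in A\cap A'$, and let $c'\in A'$ be nearest to $c_0$. The triangle $c_0cq$ has angle at least $\pi/2$ at $c$, so $[c_0,q]$ passes within distance $1$ of $c$. Triangles in $\Hy^n$ are $1$-slim, so $c$ is within distance $2$ of $[c',q]\subset A'$ or of a point $c''\in[c_0,c']$. In the second case $d(c_0,c'')\geq d(c_0,c)-2\geq d(c_0,c')-2$, and hence $d(c,c')\leq4$. This proves the claim.

In particular $c$ is within distance $4$ of $C$. After translating $z$ by $\Pi$, all its half-spaces therefore meet one fixed ball about $c_0$. Then $z$ differs from $z(1)$ only on the finitely many walls meeting that ball.
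\end{proof}

\subsection{Finding surfaces}

\begin{prop}\label{surfaces}
If one of {\rm(C1)--(C3)} fails, then a finite index subgroup of $W$ retracts onto a surface group.
\end{prop}

\begin{proof}
\emph{Suppose that {\rm(C1)} fails.} Let $T$ be a minimal irreducible clique that is neither spherical nor affine. The form $B$ is positive semidefinite on the span of each proper subset of $T$, but not on the span of $T$. It is non-degenerate there: otherwise we could add a null vector to a negative vector so as to kill one coordinate. Hence $W_T$ is the reflection group of a finite volume simplex in $\Hy^n$, where $n=|T|-1\geq2$ \cite[\S6.8]{Hu}.

If $n=2$ the simplex is compact, since its labels are finite. Let $\Pi$ be a surface group of finite index in $W_T$.

If $n\geq3$, consider the subspace spanned by a three-dimensional face of the simplex. It is tiled by finite volume faces of chambers, and these fall into finitely many orbits under its stabilizer. By Selberg's lemma, $W_T$ thus contains the fundamental group of a finite volume hyperbolic $3$-manifold. Such a group contains a quasi-Fuchsian surface group $\Pi$ without parabolic elements. This is due to Kahn and Markovic \cite{KM} in the closed case, and to Masters and Zhang \cite{MZ} and Baker and Cooper \cite{BaC} in the cusped case.

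In all cases $\Pi$ acts cocompactly on the convex hull of its limit set. Join a finite set of generators of $\Pi$ to $1$ by paths in $W_T$. Let $C$ be a closed metric neighborhood of the hull whose interior contains $wc_0$ for every vertex $w$ of these paths. With $W'=W_T$ and $\Psi$ as in Lemma \ref{cocompact}, all walls of the paths lie in $\Psi$. So Proposition \ref{completion} applies.

\emph{Suppose that {\rm(C2)} or {\rm(C3)} fails.} We will find positive roots $\beta_1,\dots,\beta_l$, with $l\geq4$, whose supports $T_i\subset S$ are pairwise disjoint. With indices taken cyclically, they will satisfy
$$B(\beta_i,\beta_{i+1})=-\cos(\pi/m_i),\qquad B(\beta_i,\beta_j)\leq-1\ \text{ for the other pairs},$$
where $2\leq m_i<\infty$ are integers with $\sum1/m_i<l-2$.

Assume this for the moment. By Dyer's theorem \cite{Dy}, such roots are the canonical simple roots of the subgroup $W'$ generated by their reflections. So $W'$ is the reflection group of a compact hyperbolic polygon with angles $\pi/m_i$. Let $\Pi\subset W'$ be a surface group of finite index, and take $C=\Hy^2$ and $\Psi=\Phi'$. Lemma \ref{cocompact} gives hypothesis $(i)$.

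The reflection in $\beta_i$ is joined to $1$ by a path in $W_{T_i}$, whose walls are supported in $T_i$. The supports are disjoint, so the only such wall in the span of $\Psi$ is $\pm\beta_i$. Concatenating $W'$-translates of these paths gives hypothesis $(ii)$. It remains to find the roots.

First let (C3) fail for the cycle $a,u,c,v$. We may assume that $a,x_1,\dots,x_k,u$ is a shortest offending path. If $k=0$, some side of the cycle has label at least $3$, and we take the four simple roots. If $k\geq1$, then $u$ and $v$ commute with $a,c,x_1,\dots,x_{k-1}$. Put
$$\beta=x_{k-1}\cdots x_1a\,\alpha_c .$$
We have $a\alpha_c=2\alpha_a+\alpha_c$. Each further reflection introduces a new simple root, with coefficient at least that of the preceding vertex of the path. So the last coefficient is at least $2$, and $B(\beta,\alpha_{x_k})\leq-1$. The root $\beta$ is orthogonal to $\alpha_u$ and $\alpha_v$. Since $3\leq m_{ux_k}<\infty$ and $m_{vx_k}<\infty$, the roots $\beta,\alpha_u,\alpha_{x_k},\alpha_v$ are as required.

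If $L$ has an induced cycle of length at least $5$, we take its simple roots.

Finally, suppose that (C3) holds and that $s_1,\dots,s_n$ is an induced cycle in the complement of $L$, with $n\geq6$. By \eqref{antihole} and (C3), non-consecutive $s_i$ commute. Write $\alpha_i=\alpha_{s_i}$ and put
$$\beta=s_n\cdots s_6\alpha_5=\alpha_5+2\alpha_6+\dots+2^{n-5}\alpha_n .$$
This is the analogue of Kim's co-contraction \cite{Ki}. The roots $\alpha_1,\alpha_3,\beta,\alpha_2,\alpha_4$ are as required, with all $m_i=2$. The case $n=5$ is already covered, because a $5$-cycle is its own complement.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Theorem \ref{positive} shows that (4) implies (2), and Proposition \ref{reduction} shows that (2) implies (1). Proposition \ref{obstruction} shows that (1) implies (3), and also gives the last assertion of the theorem.

If (4) fails, Proposition \ref{surfaces} gives a retraction $r$ from a finite index subgroup of $W$ onto a surface group $\Pi$. Then $\Pi\cap\Gamma$ is a surface group. It is a retract of $\Gamma\cap r^{-1}(\Pi\cap\Gamma)$, which has finite index in $\Gamma$. So (3) fails. \qed

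\section{Some remarks on the classification}

\subsection{Consequences}
Statement (3) holds whenever $\Gamma$ contains no surface group. For word hyperbolic groups the theorem becomes a converse to that of \cite{FL1}.

\begin{cor}
Let $\Gamma$ be a finite index subgroup of a finitely generated Coxeter group, and suppose that $\Gamma$ does not contain $\mathbb Z^2$. Then $\X_\Gamma(G)$ strongly deformation retracts onto $\X_\Gamma(K)$ for every $G$ if and only if $\Gamma$ is virtually free.
\end{cor}

\begin{proof}
Virtually free groups satisfy (3). Conversely, assume (C1)--(C3). An affine subset would produce a copy of $\mathbb Z^2$. By (C3), so would an induced $4$-cycle of $L$. Hence $L$ is chordal and its cliques are spherical. Splitting repeatedly along separating cliques presents $W$ as a finite tree of finite groups, so $W$ is virtually free.
\end{proof}

The answer depends on the labels, and not only on $L$. Take generators $c,a,x,u,v$ with $m_{ca}=m_{uv}=\infty$, $m_{ax}=p$ and $m_{xu}=q$, all other pairs commuting. Condition (C2) always holds. The retraction exists for all $G$ exactly when $p=2$, or $q=2$, or $p=q=\infty$. For $p=q=3$, both (C1) and (C2) hold and all sides of the $4$-cycle have label $2$, but the path $a,x,u$ violates (C3).

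\subsection{Open questions}
In \cite{FL3} the group $G$ is required to be connected. Theorem \ref{positive} covers such groups, but the groups produced by Proposition \ref{obstruction} are in general disconnected. We do not know whether (C1)--(C3) remain necessary for all Coxeter groups when only connected $G$ are tested.

Proposition \ref{obstruction} holds for all finitely generated groups. It would be interesting to know whether (3) implies (1) for fundamental groups of compact special cube complexes.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{fiberwise}]
By the \emph{size} of a map into $\A$ we mean the diameter of its image under $p$. We first prove the following claim. For each $j$ and $\epsilon>0$ there is $\delta>0$ such that every relative disk in $\Q_j$ of size less than $\delta$ is compressible in $\Q_{j+1}$ by a homotopy of size less than $\epsilon$.

Fix $b\in p(\Q_j)$. Triangulate $\Q_j$ so that $\Q_j\cap\A'$ and $\Q_j\cap p^{-1}(b)$ are subcomplexes \cite[\S9.2]{BCR}, and subdivide barycentrically. The straight line homotopy deforms the open star of the fiber onto the fiber. It preserves $\A'$ and is stationary on the fiber.

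By compactness, $b$ has a neighborhood $U$ such that $\Q_j\cap p^{-1}(U)$ lies in this star, and its tracks stay over the ball of radius $\epsilon/3$ about $b$. A relative disk over $U$ can thus be pushed into the fiber, and then compressed in $\Q_{j+1}\cap p^{-1}(b)$. The claim follows on taking a Lebesgue number for the resulting cover of $p(\Q_j)$.

Now let $f$ be a relative $k$-disk in $\Q_0$. Put $\delta_{k+1}=1$. For $j=k,\dots,0$, choose $\delta_j\leq\delta_{j+1}/3$ from the claim, with $\epsilon=\delta_{j+1}/3$. Triangulate $\mathbb D^k$ so that $f$ has size less than $\delta_0/3$ on every simplex.

We construct a homotopy of $f$ by induction over skeleta, keeping it constant on $\partial\mathbb D^k$. On each $j$-simplex it will lie in $\Q_{j+1}$, end in $\A'$, and have size less than $\delta_{j+1}/3$.

Let $\sigma$ be a $j$-simplex not contained in the boundary. The map is already defined on $(\sigma\times0)\cup(\partial\sigma\times[0,1])$. There it is a relative disk in $\Q_j$, of size less than $\delta_0/3+2\delta_j/3\leq\delta_j$. A compression given by the claim extends it over $\sigma\times[0,1]$ with the required properties.
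\end{proof}

\end{document}
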